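# Analytic bi-Lipschitz extension of quasiconformal maps of the CR sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every quasisymmetric homeomorphism of the CR sphere in $\mathbb C^n$, $n\ge2$, extends to a real-analytic bi-Lipschitz diffeomorphism of the Bergman ball, at bounded distance from its barycentric extension. This includes the complex hyperbolic plane, which earlier bi-Lipschitz extension theorems exclude. If the dilatation $K$ satisfies $(K-1)+2n(K-1)^2<1$, the barycentric extension itself is such a diffeomorphism, with an explicit constant of optimal order. For $K$ near $1$ we also construct a natural symplectic extension.

## 1. Introduction

Let $n\ge 2$. Let $\mathbb B\subset\mathbb C^n$ be the unit ball with its Bergman distance $d_B$, and give $\mathbb S=\partial\mathbb B$ the metric $|1-\langle\xi,\zeta\rangle|^{1/2}$. A quasisymmetric homeomorphism $f$ of $\mathbb S$ has almost everywhere a horizontal differential $D_Hf:H_\xi\to H_{f(\xi)}$, where $H_\xi=\{v:\langle v,\xi\rangle=0\}$. We call $f$ *$K$-quasiconformal* if the ratio of the largest to the smallest singular value of $D_Hf$ is at most $K$ almost everywhere. Every $\eta$-quasisymmetric map is $K$-quasiconformal with $K=K(n,\eta)$. We make no orientation assumption.

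### Known results

Kalaj, Gjokaj and Jaćimović [KGJ] study the barycentric extension $E(f):\mathbb B\to\mathbb B$, the analogue of the Douady–Earle extension. They prove the following.

1. $E(f)$ is a quasi-isometry for every quasisymmetric $f$ (their Theorem 1.2).
2. For each $M>1$ there is $\varepsilon>0$ such that $E(f)$ is an $M$-bi-Lipschitz diffeomorphism whenever $f$ preserves the CR orientation and changes all metric cross-ratios by a factor at most $e^\varepsilon$ (Theorem 1.3). The proof is by compactness, in the manner of Tukia [Tu], and gives no value for $\varepsilon$.
3. In general $E(f)$ is not injective (Theorem 1.4).

For real hyperbolic space, bi-Lipschitz extensions exist in all dimensions by Tukia and Väisälä [TV], following Beurling, Ahlfors and Carleson. Xie [Xi] and Lukyanenko [Lu] proved that for $n\neq2$ every quasisymmetric homeomorphism of $\mathbb S$ extends to a bi-Lipschitz *homeomorphism* of $\mathbb B$. Both exclude $n=2$, because Lipschitz approximation of homeomorphisms fails in real dimension four. To my knowledge that case has remained open. Korányi and Reimann [KR2] constructed symplectic extensions for flows of quasiconformal vector fields.

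### New results

**Theorem A.** For every $n\ge2$ and $K\ge1$ there is $M=M(n,K)$ with the following property. Every $K$-quasiconformal homeomorphism $f$ of $\mathbb S$ is the boundary map of a real-analytic diffeomorphism $F$ of $\mathbb B$ such that, for all $x,y\in\mathbb B$,
$$M^{-1}d_B(x,y)\le d_B(F(x),F(y))\le M\,d_B(x,y),\qquad d_B(F(x),E(f)(x))\le M .$$

Thus a bounded correction turns the quasi-isometry in (1) into an analytic bi-Lipschitz diffeomorphism, with no smallness hypothesis. By (3), a correction is necessary. Theorem A settles the case $n=2$ left out in [Xi, Lu], and for $n\ge3$ it replaces their homeomorphisms by analytic diffeomorphisms.

Quasi-isometries of $\mathbb B$ have quasisymmetric boundary maps, which determine them up to bounded distance. Hence *every quasi-isometry of $\mathbb B$ is at bounded distance from an analytic bi-Lipschitz diffeomorphism.*

The map in Theorem A depends on choices, and $M$ is not explicit. In an explicit range of $K$, no correction is needed.

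**Theorem B.** Let $f$ be $K$-quasiconformal and suppose that
$$q:=(K-1)+2n(K-1)^2<1 .$$
Then $E(f)$ is a real-analytic diffeomorphism of $\mathbb B$ and is $(1-q)^{-2}$-bi-Lipschitz.

On the other hand, for all $n$ and $K$ there is a $K$-quasiconformal $f$ such that $E(f)$ is not $M$-bi-Lipschitz for any $M<\sqrt K$.

The bound is $1+2(K-1)+O_n((K-1)^2)$. Its linear term is independent of $n$, and the linear order is optimal. We do not claim that the threshold $q<1$ is optimal.

Theorem B contains (2). Indeed, letting two points of a cross-ratio tend to a third shows that the hypothesis of (2) implies $K\le e^\varepsilon$. That hypothesis also forces $f$ to be bi-Lipschitz. Theorem B applies to non-Lipschitz maps as well, such as the radial stretchings of [BFP] with exponent near $1$.

**Theorem C.** Let $\omega$ be the Bergman Kähler form. There are $K_1(n)>1$ and $C(n)$, and an operator $f\mapsto E_\omega(f)$ on $K_1$-quasiconformal maps, with the following properties.

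* $E_\omega(f)$ is a real-analytic diffeomorphism of $\mathbb B$ with boundary map $f$, and $E_\omega(f)^*\omega=\pm\omega$.
* $E_\omega(AfB)=A\,E_\omega(f)\,B$ for all $A,B\in\operatorname{Aut}(\mathbb B)$.
* If $f$ is $K$-quasiconformal with $K\le K_1$, then $E_\omega(f)$ is $(1+C(K-1))$-bi-Lipschitz and lies within distance $C(K-1)$ of $E(f)$.

### Methods

The proof of Theorem A uses the tiling, colouring and finiteness scheme of [TV], as do [Xi, Lu]. For $n=2$ we approximate on three-dimensional horospheres, an idea used in the real case by Carleson and in [TV]. We then join consecutive scales by uniformly controlled smooth isotopies. For $n\ge3$, uniform smoothness comes from the finiteness of the homotopy groups of $\mathrm{TOP}/\mathrm O$.

Theorem B comes from the spectral gap of the sub-Laplacian. Spectral gaps are a familiar tool for stability on the round sphere; see [LZ]. For stability in Liouville's theorem on Heisenberg groups see [Is], which we do not use. Theorem C applies Moser's method to a canonical primitive.

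## 2. Preliminaries

Write $u\cdot v=\operatorname{Re}\langle u,v\rangle$, and let $\sigma$ be normalized surface measure on $\mathbb S$. Juxtaposition of maps means composition. "Near $A$" means on a neighbourhood of $A$.

**The barycentric extension.** We use these facts from [KGJ], valid for all homeomorphisms $f$ of $\mathbb S$.

**(E1)** $E(f)$ is real-analytic and extends continuously by $f$. It satisfies $E(AfB)=AE(f)B$ for $A,B\in\operatorname{Aut}(\mathbb B)$, $E(\mathrm{id})=\mathrm{id}$, and $E(cf)=cE(f)$ for $c(z)=\bar z$. The point $E(f)(z)$ is jointly continuous in $(f,z)$, with the uniform topology on $f$.

**(E2)** The point $w=E(f)(z)$ solves
$$\Psi_f(z,w):=\int\frac{f(\xi)}{1-\langle f(\xi),w\rangle}\Big(\frac{1-|z|^2}{|1-\langle z,\xi\rangle|^2}\Big)^n d\sigma(\xi)-\frac{w}{1-|w|^2}=0 .$$
Call $f$ *balanced* if $E(f)(0)=0$. In that case $\int f\,d\sigma=0$ and $dE(f)_0=\mathcal A^{-1}L$, where
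$$\mathcal Au=u-\int f\,\langle f,u\rangle\,d\sigma,\qquad Lv=2n\int (v\cdot\xi)\,f(\xi)\,d\sigma .$$

**The Heisenberg model.** Let $N=\mathbb C^{n-1}\times\mathbb R$ with product
$$(z,t)(z',t')=(z+z',\,t+t'+2\operatorname{Im}\langle z,z'\rangle).$$
It has dilations $\delta_s(z,t)=(sz,s^2t)$ and the metric $\rho(x,y)=|x^{-1}y|$, where $|(z,t)|^4=|z|^4+t^2$.

Let $X=N\times(0,\infty)$ be the group of similarities of $N$, with $(a,s)$ acting by $x\mapsto a\,\delta_s(x)$. Regard $N$ as the subgroup $N\times\{1\}$. The Cayley transform identifies $\mathbb B$ analytically with $X$, and $\mathbb S$ with $N\cup\{\infty\}$. Left translations of $X$ become automorphisms of $\mathbb B$, whose boundary maps are the corresponding similarities. Left translations are affine in the coordinates $(z,t,s)$.

**Quasiconformal maps.** We use the following standard facts [Pa, KR1, HK] about a $K$-quasiconformal map $f$.

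**(Q1)** If $f(\infty)=\infty$, then $f$ is $\eta$-quasisymmetric on $(N,\rho)$, with $\eta$ depending only on $n$ and $K$.

**(Q2)** The map $f$ lies in the horizontal Sobolev space $W_H^{1,2n}$. Almost everywhere, $D_Hf$ multiplies the symplectic form of $H$ by a nonzero number, whose absolute value we call $\nu$. Its singular values are therefore $\sqrt\nu\,s_j^{\pm1}$, $1\le j\le n-1$, with $1\le s_j^2\le K$. The Jacobian of $f$ is $\nu^n$, and $\int\nu^n d\sigma\le1$.

## 3. Smoothing with uniform bounds

### 3.1 Topological input

Write $\operatorname{disp}h=\sup_x d(h(x),x)$. In (T1) and (T2), $Y$ is $\mathbb R^m$ with some Riemannian distance $d$.

**(T1)** (Edwards–Kirby [EK, Theorem 5.1].) Let $A\subset U\subset Y$, with $A$ compact and $U$ open. For each $\varepsilon>0$ there is $\varepsilon'>0$ such that every embedding $h:U\to Y$ with $\operatorname{disp}h\le\varepsilon'$ agrees near $A$ with a homeomorphism $\hat h$ of $Y$ with $\operatorname{disp}\hat h\le\varepsilon$.

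**(T2)** (Moise, Bing, Munkres [Mo, Bi, Mu].) Let $m=3$. A homeomorphism of $Y$ that is a local diffeomorphism near a closed set $A$, possibly empty, is a uniform limit of diffeomorphisms agreeing with it near $A$. In particular, if $h$ in (T1) is a smooth embedding, then $\hat h$ can be taken to be a diffeomorphism.

**(T3)** (Cerf [Ce].) A diffeomorphism of $\mathbb R^3$ supported in the interior of a Euclidean ball is smoothly isotopic to the identity through diffeomorphisms supported in that ball.

Now let $W$ be a topological manifold without boundary, of dimension at least $6$, and let $C\subset W$ be closed. Smooth structures $\Sigma,\Sigma'$ on $W$ are *concordant rel $C$* if they agree near $C$ and are the two ends of a smooth structure on $W\times[0,1]$ that is a product near $C\times[0,1]$. This is an equivalence relation.

**(T4)** (Concordance implies isotopy [KS, Essay I, Theorem 4.1].) Suppose $\Sigma'$ is concordant to $\Sigma$ rel $C$. Let $V$ be an open neighbourhood of a closed set $D$. Then there is a homeomorphism $h$ of $W$, equal to the identity near $W\setminus V$, such that $h^*\Sigma'$ is concordant to $\Sigma$ rel $C\cup D$.

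Indeed, the cited theorem straightens the concordance near $(C\cup D)\times[0,1]$ by a homeomorphism of $W\times[0,1]$ fixing $W\times0$ and a neighbourhood of $(W\setminus V)\times[0,1]$. Take for $h$ its restriction to $W\times1$.

**(T5)** ([KS, Essay IV, §10, and Essay V, §5], [KM].) The concordance classes rel $C$ of structures agreeing near $C$ with a given smooth structure on $W$ correspond to the homotopy classes rel $C$ of maps $W\to\mathrm{TOP}/\mathrm O$ that are constant near $C$. The space $\mathrm{TOP}/\mathrm O$ is connected and has finite homotopy groups.

Consequently there is only one class if $W$ is contractible and $C=\emptyset$. There are finitely many classes if $W$ is an open box and $C$ is a closed subpolyhedron with relatively compact complement.

### 3.2 Families of finite type

Let $N_{\mathbb Z}=\mathbb Z[i]^{n-1}\times\mathbb Z$, a lattice in $N$. Let $\theta\in X$ be the dilation $\delta_2$, and put
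$$\Lambda=\{\theta^k\gamma:k\in\mathbb Z,\ \gamma\in N_{\mathbb Z}\},\qquad Q_0=[0,1]^{2n-1},\qquad Q=Q_0\times[1,2].$$
Then $N_{\mathbb Z}Q_0=N$ and $\Lambda Q=X$. An element of $\Lambda^{-1}\Lambda$ has the form $(x,2^j)$ with $x\in\delta_{2^{-|j|}}(N_{\mathbb Z})$. Hence
$$\Lambda^{-1}\Lambda\ \text{ meets each compact subset of } X\text{ in a finite set.}\tag{3.1}$$

In this section $(Y,\Gamma)$ is either $(X,\Lambda)$ or $(N,N_{\mathbb Z})$, and $d$ is a left-invariant Riemannian distance on $Y$. In both cases $X$ acts on $Y$. The group $\operatorname{Homeo}(Y)$ with the compact-open topology is a topological group.

A *marking* of a map $g:Y\to Y$ is a function $\Gamma\to\Lambda$, $\gamma\mapsto\mu_\gamma$. The *views* of a marked map are the maps
$$g_\gamma=\mu_\gamma^{-1}g\gamma,\qquad\gamma\in\Gamma .$$
Consider an indexed family of marked homeomorphisms.

* It is *precompact* if the set of all views of all its members is relatively compact in $\operatorname{Homeo}(Y)$.
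* It has *finite type* if these views have only finitely many restrictions to each compact set.
* A *perturbation* of it assigns to each member $g$ a map $g'$ with the same marking, such that $\operatorname{disp}(g^{-1}g')$ is bounded independently of $g$.

Note that $g_\gamma^{-1}g'_\gamma$ has the same displacement as $g^{-1}g'$. Below, "finitely many" always refers to the whole family at once.

**Lemma 3.1.** For a precompact family the following hold.

(a) If $d(\gamma,\gamma')$ is bounded, then $\mu_\gamma^{-1}\mu_{\gamma'}$ takes finitely many values.

(b) Let $B\subset Y$ be bounded and $\Gamma'\subset\Gamma$. Suppose perturbations $g'$ are defined on $\Gamma'B$, and that the maps $g'_\gamma|_B$, $\gamma\in\Gamma'$, are finite in number. Then the partially defined maps $g'_\gamma$, $\gamma\in\Gamma$, have finitely many restrictions to each compact set.

(c) For a perturbation of finite type, the inverses of the views also have finitely many restrictions to each compact set.

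*Proof.* (a) The elements $\mu_\gamma^{-1}\mu_{\gamma'}=g_\gamma(\gamma^{-1}\gamma')g_{\gamma'}^{-1}$ lie in a compact subset of $\operatorname{Homeo}(Y)$. An element of $X$ is recovered continuously from its values at two points of $Y$, so they lie in a compact subset of $X$. Apply (3.1).

(b) Use (a), (3.1) and the identity $g'_\gamma=(\mu_\gamma^{-1}\mu_{\gamma'})\,g'_{\gamma'}\,(\gamma'^{-1}\gamma)$.

(c) For compact $B$, the sets $(g'_\gamma)^{-1}(B)$ lie within bounded distance of $g_\gamma^{-1}(B)$, hence in one compact set $B'$. The restriction $g'_\gamma|_{B'}$ determines $(g'_\gamma)^{-1}|_B$. ∎

Let $B_r$ be the open ball of radius $r$ about the identity of $Y$, and fix $R$ with $\Gamma B_R=Y$. Fix a compact set $P\supset B_{5R}$. If $Y=N$, let $P$ be a Euclidean ball. If $Y=X$, let $P$ be a coordinate box containing $Q$ in its interior.

By (3.1), each translate $\gamma P$ meets boundedly many others. So there is a partition $\Gamma=\Gamma_1\sqcup\dots\sqcup\Gamma_J$ such that, for each $j$, the sets $\gamma P$ with $\gamma\in\Gamma_j$ are disjoint. Choose radii $2R>R_0>\dots>R_J>R$ and put
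$$\Gamma_{\le j}=\Gamma_1\cup\dots\cup\Gamma_j,\qquad U_j=\Gamma_{\le j}B_{R_j},\qquad W_j=\Gamma_{\le j-1}B_{R_j}.$$
Then
$$U_0=\emptyset,\qquad U_J=Y,\qquad U_j=W_j\cup\Gamma_jB_{R_j},\qquad \overline{W_j}\subset U_{j-1}.$$
By (3.1), the sets $\gamma^{-1}U_j$ and $\gamma^{-1}\overline{W_j}$ have finitely many intersections with any given bounded set.

**Proposition 3.2.** For every $\varepsilon>0$, a precompact family has a perturbation of finite type by homeomorphisms $g'$ with $\operatorname{disp}(g^{-1}g')\le\varepsilon$. If $\dim Y=3$, the maps $g'$ can be taken to be diffeomorphisms.

*Proof.* We prove the following by induction on $j$. For every $\varepsilon>0$ there are embeddings $g':U_j\to Y$ with $\operatorname{disp}(g^{-1}g')\le\varepsilon$, such that the maps $g'_\gamma|_{B_{R_j}}$, $\gamma\in\Gamma_{\le j}$, are finite in number. In dimension three we require smooth embeddings. The case $j=0$ is empty.

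Let $j\ge1$ and $\varepsilon<R/2$. For $\gamma\in\Gamma_j$ put
$$A=\overline{B_{3R}}\cap\gamma^{-1}\overline{W_j},\qquad U=B_{4R}\cap\gamma^{-1}U_{j-1}.$$
Only finitely many pairs $A\subset U$ occur. Choose $\varepsilon'<\varepsilon/2$ such that, for all of them, (T1) turns displacement $2\varepsilon'$ into displacement $\varepsilon/2$. Let $g':U_{j-1}\to Y$ be given by induction, with error $\varepsilon'$.

By precompactness there is a finite set of homeomorphisms of $Y$ with this property: for each view $g_\gamma$, some member $b$ of the set makes both $b^{-1}g_\gamma$ and $g_\gamma^{-1}b$ have displacement at most $\varepsilon'$ on $B_{5R}$. In dimension three we take these $b$ to be diffeomorphisms, by (T2).

The embedding $h=b^{-1}g'_\gamma|_U$ has displacement at most $2\varepsilon'$. By Lemma 3.1(b), finitely many triples $(A,U,h)$ occur. For each triple fix one $\hat h$, given by (T1), or by (T2) in dimension three. Define
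$$g''=g'\ \text{ on }W_j,\qquad g''=\mu_\gamma\, b\,\hat h\,\gamma^{-1}\ \text{ on }\gamma B_{3R}\quad(\gamma\in\Gamma_j).$$
These formulas agree on overlaps, and $\operatorname{disp}(g^{-1}g'')\le\varepsilon'+\varepsilon/2\le\varepsilon$.

Suppose $x,y\in U_j$ and $g''(x)=g''(y)$. Then $d(x,y)\le2\varepsilon<R$. So both points lie in $W_j$, or both lie in one ball $\gamma B_{3R}$ with $\gamma\in\Gamma_j$. In either case $x=y$. Thus $g''|_{U_j}$ completes the induction.

For $j=J$, the resulting map $g^{-1}g':Y\to Y$ is injective, continuous and proper. By invariance of domain it is a homeomorphism. Finite type follows from Lemma 3.1(b). ∎

### 3.3 Dimension at least six

**Proposition 3.3.** If $Y=X$ and $n\ge3$, every precompact family has a perturbation of finite type by diffeomorphisms.

*Proof.* Let $\Sigma$ be the standard smooth structure on $X$. Put $C_j=\Gamma_{\le j}Q$, a locally finite union of convex polytopes. We construct by induction a perturbation of finite type whose members $g$ satisfy
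$$g^*\Sigma\ \text{ is concordant to }\Sigma\text{ rel }C_j.\tag{3.2}$$
For $j=J$ this says that $g$ is a diffeomorphism. For $j=0$ it follows from Proposition 3.2 and (T5), because $X$ is contractible.

Assume (3.2) for $j-1$. Let $V'$ be the interior of $P$, and choose an open box $V$ with $Q\subset V\Subset V'$. By (T4), for each $g$ there is a homeomorphism $h$, equal to the identity near $X\setminus\Gamma_jV$, such that $(gh)^*\Sigma$ is concordant to $\Sigma$ rel $C_j$. For $\gamma\in\Gamma_j$, the map $h^\gamma=\gamma^{-1}h\gamma|_{V'}$ is a homeomorphism of $V'$ that is the identity near $V'\setminus V$. Infinitely many maps $h^\gamma$ may occur. We now replace them by finitely many.

Attach to $(g,\gamma)$ the *datum* $(g_\gamma|_{V'},Z)$, where $Z=V'\cap\gamma^{-1}C_j$. There are finitely many data. The structure $(g_\gamma h^\gamma)^*\Sigma$ on $V'$ equals $\Sigma$ near $Z$ and equals $g_\gamma^*\Sigma$ near $V'\setminus V$. So any two such structures with the same datum agree near
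$$A=Z\cup(V'\setminus V).$$
By (T5), they fall into finitely many concordance classes rel $A$.

For each datum and each class that occurs, fix one map $h^\gamma$ producing it. Replace every $h^\gamma$ by the fixed representative with the same datum and class. This changes $h$ to a homeomorphism $\tilde h$ that preserves each $\gamma V$, $\gamma\in\Gamma_j$, and is the identity elsewhere. It has uniformly bounded displacement and is built from finitely many pieces. Hence the maps $g\tilde h$ form a perturbation of finite type.

The concordances rel $A$ on the disjoint sets $\gamma V'$ extend by the product structure over the rest of $X$. They give a concordance rel $C_j$ from $(gh)^*\Sigma$ to $(g\tilde h)^*\Sigma$. So $g\tilde h$ satisfies (3.2). ∎

### 3.4 Isotopies in dimension three

Here $Y=N$, $n=2$, and all maps carry the marking $\mu_\gamma=\gamma$. A family of isotopies $(h_t)_{0\le t\le1}$ has *finite type* if the maps $(x,t)\mapsto\gamma^{-1}h_t\gamma(x)$ have finitely many restrictions to each compact subset of $N\times[0,1]$. Compositions of such isotopies again have finite type.

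**Proposition 3.4.** There is $\varepsilon_0>0$ with the following property. For every family of diffeomorphisms $h$ of finite type with $\operatorname{disp}h\le\varepsilon_0$, there is a family of smooth isotopies of finite type with $h_t=\mathrm{id}$ near $t=0$ and $h_t=h$ near $t=1$.

*Proof.* By downward induction we find $\varepsilon_j>0$ such that the conclusion holds when $\operatorname{disp}h\le\varepsilon_j$ and $h=\mathrm{id}$ on $U_j$. The case $j=J$ is trivial, and $j=0$ is the proposition.

Given $\varepsilon_j$, suppose that $h=\mathrm{id}$ on $U_{j-1}$ and $\operatorname{disp}h\le\varepsilon_{j-1}<\frac12\min(R,\varepsilon_j)$. For $\gamma\in\Gamma_j$ put
$$O=B_{5R}\cap\gamma^{-1}U_{j-1},\qquad U'=O\cup B_{2R},\qquad U''=O\cup(B_{5R}\setminus\overline{B_{3R}}).$$
Define $u=\gamma^{-1}h\gamma$ on $U'$ and $u=\mathrm{id}$ on $U''$. The definitions agree on $U'\cap U''=O$. Two points with the same image are less than $R$ apart, so both lie in $U'$ or both lie in $U''$. Hence $u$ is a smooth embedding of $U=U'\cup U''$. This set contains the compact set
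$$A=\overline{B_{R_j}}\ \cup\ \partial B_{4R}\ \cup\ \big(\overline{B_{4R}}\cap\gamma^{-1}\overline{W_j}\big).$$

There are finitely many pairs $(A,U)$, and they do not depend on the family. So if $\varepsilon_{j-1}$ is small enough, (T1) and (T2) give a diffeomorphism $\hat u$ equal to $u$ near $A$, with $\operatorname{disp}\hat u\le\varepsilon_j/2$. It is the identity near $\partial B_{4R}$, so it preserves $B_{4R}$. Redefine it to be the identity outside $B_{4R}$.

By (T3), there is a smooth isotopy $\hat u_t$ from the identity to $\hat u$, supported in $P$ and stationary near $t=0,1$. Only finitely many triples $(A,U,u)$ occur, and we make one choice of $\hat u$ and $\hat u_t$ for each.

Let $v_t=\gamma\hat u_t\gamma^{-1}$ on $\gamma P$ for $\gamma\in\Gamma_j$, and $v_t=\mathrm{id}$ elsewhere. These isotopies have finite type, and $v_1=h$ on $U_j$. So the maps $h'=v_1^{-1}h$ have finite type, are the identity on $U_j$, and have displacement at most $\varepsilon_j$. Induction gives isotopies $h'_t$. Put $h_t=v_th'_t$. ∎

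## 4. Proof of Theorem A

By (E1) we may assume $f(\infty)=\infty$. By (Q1), $f$ then lies in the set $\mathcal F$ of $\eta$-quasisymmetric homeomorphisms of $N$, where $\eta=\eta(n,K)$. We treat all $f\in\mathcal F$ together, so that all constants depend only on $n$ and $K$.

**Step 1: a topological extension.** Fix a smooth nonincreasing function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. For $f\in\operatorname{Homeo}(N)$ put
$$\ell_f(y,r)=\Big(\int_N\chi\big(\rho(y,f(x))^4/r^4\big)\,dx\Big)^{1/(2n)},\qquad \Phi_f(y,r)=(y,\ell_f(y,r)).$$
Since $\rho^4$ is a polynomial and $f$ is proper, $\ell_f$ is smooth and positive. The preimage under $f$ of a nonempty open set has positive measure, so $\partial_r\ell_f>0$. Also $\ell_f(y,r)$ tends to $0$ as $r\to0$ and to $\infty$ as $r\to\infty$. Therefore $\Phi_f$ is a diffeomorphism of $X$.

By dominated convergence, $\Phi_f$ depends continuously on $f$ in the $C^\infty_{\rm loc}$ topology. Hence so does $\Phi_f^{-1}$. Define the homeomorphism
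$$T_f=\Phi_f^{-1}\circ(f\times\mathrm{id})$$
of $X$. If $a,b\in X$ have dilation factors $\alpha,\beta$, a change of variables gives $\ell_{afb}(ay,\alpha r)=\beta^{-1}\ell_f(y,r)$. Since $T_f^{-1}(y,r)=(f^{-1}(y),\ell_f(y,r))$, it follows that
$$T_{afb}=a\,T_f\,b.\tag{4.1}$$

**Step 2: markings.** Fix $x_0\in N\setminus\{0\}$, and let $\mathcal K_0$ consist of the $g\in\mathcal F$ with $g(0)=0$ and $|g(x_0)|=1$. By the Arzelà–Ascoli theorem for quasisymmetric maps and their inverses, $\mathcal K_0$ is compact in $\operatorname{Homeo}(N)$. So is $\mathcal K=Q\mathcal K_0$, and $\mathcal F=X\mathcal K_0=\Lambda\mathcal K$.

For $f\in\mathcal F$ and $\lambda\in\Lambda$, we can therefore choose $\mu_\lambda\in\Lambda$ with
$$f_\lambda:=\mu_\lambda^{-1}f\lambda\in\mathcal K .$$
With this marking, the views of $T_f$ are the maps $T_{f_\lambda}$, by (4.1). So $\{T_f\}_{f\in\mathcal F}$ is a precompact family on $X$.

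We next construct smooth diffeomorphisms $F$ of $X$ with the following property.

**(∗)** The maps $\mu_\lambda^{-1}F\lambda$ send $Q$ into a fixed compact set. On $Q$, their differentials and the inverses of their differentials are bounded, uniformly in $f$ and $\lambda$.

**Step 3: the case $n\ge3$.** Apply Proposition 3.3 to $\{T_f\}$. The views of the resulting diffeomorphisms $F$ have finitely many restrictions to a compact neighbourhood of $Q$. This gives (∗).

**Step 4: the case $n=2$.** Mark the homeomorphism $f\theta^k$ of $N$ by $\gamma\mapsto\mu_{\theta^k\gamma}$. Its views lie in $\mathcal K$, so these maps, for $f\in\mathcal F$ and $k\in\mathbb Z$, form a precompact family. Proposition 3.2 gives a family of diffeomorphisms $g^k$ of $N$, of finite type, with $\operatorname{disp}((f\theta^k)^{-1}g^k)\le\varepsilon$. Here and below, superscripts on $g$ and $h$ are indices. Put
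$$h^k=(g^k)^{-1}g^{k+1}\theta^{-1}=\big[(g^k)^{-1}f\theta^k\big]\circ\theta\big[(f\theta^{k+1})^{-1}g^{k+1}\big]\theta^{-1}.$$
The automorphism $\theta$ of $N$ is Lipschitz for $d$. So we can fix $\varepsilon$ small enough that $\operatorname{disp}h^k\le\varepsilon_0$.

We check that the $h^k$ have finite type in the sense of §3.4. Given $\gamma\in N_{\mathbb Z}$, choose $\gamma'\in N_{\mathbb Z}$ with $\delta_{1/2}(\gamma)\in\gamma'Q_0$. Put $\lambda=\theta^k\gamma$ and $\lambda'=\theta^{k+1}\gamma'$. Then $\lambda'^{-1}\lambda\in Q_0\times\{\frac12\}$, and
$$\gamma^{-1}h^k\gamma=(g^k_\gamma)^{-1}\,(\mu_\lambda^{-1}\mu_{\lambda'})\,g^{k+1}_{\gamma'}\,(\lambda'^{-1}\lambda).$$
Each of the four factors has finitely many restrictions to each compact set. This follows, in order, from Lemma 3.1(c), Lemma 3.1(a) for $\{T_f\}$, finite type of the $g^k$, and (3.1).

Let $h^k_t$ be the isotopies given by Proposition 3.4. For $s=2^{k+t}$ with $0\le t\le1$, define
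$$\varphi_s=g^k\,h^k_t\,\theta^{-k}.$$
For $s$ near $2^k$, on either side, this equals $g^k\theta^{-k}$. So $(\varphi_s)_{s>0}$ is a smooth family of diffeomorphisms of $N$, and
$$F(x,s)=\Phi_f^{-1}(\varphi_s(x),s)=T_f(f^{-1}\varphi_s(x),s)$$
is a diffeomorphism of $X$. For $\lambda=\theta^k\gamma$ and $(x,2^t)\in Q$, (4.1) gives
$$\mu_\lambda^{-1}F\lambda(x,2^t)=\Phi_{f_\lambda}^{-1}\Big(g^k_\gamma\big(\gamma^{-1}h^k_t\gamma(x)\big),\,2^t\Big).$$
The inner map belongs to a finite set of smooth embeddings of $Q$. The outer map belongs to $\{\Phi_g^{-1}:g\in\mathcal K\}$, a $C^1_{\rm loc}$-compact set of diffeomorphisms. This proves (∗).

**Step 5: conclusion.** The sets $\lambda Q$ cover $X$, and $\lambda$ and $\mu_\lambda$ are Bergman isometries. So (∗) bounds $dF$ and $dF^{-1}$ everywhere, and $F$ is uniformly bi-Lipschitz.

By (E1), $\mu_\lambda^{-1}E(f)\lambda=E(f_\lambda)$. Convergence in $\operatorname{Homeo}(N)$ implies uniform convergence on $\mathbb S=N\cup\{\infty\}$. So, by joint continuity, the maps $E(f_\lambda)$ send $Q$ into a fixed compact set. Together with (∗), this bounds $d_B(F(x),E(f)(x))$ uniformly.

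In the strong $C^1$ topology, diffeomorphisms form an open set and real-analytic maps are dense, by Whitney's theorem (see [Hi, Chapter 2]). We may therefore replace $F$ by an analytic diffeomorphism, at most doubling these bounds.

Finally, a Bergman ball of fixed radius has Euclidean diameter tending to zero as its centre tends to $\mathbb S$. So $F$ has the same boundary map as $E(f)$, namely $f$. ∎

## 5. Proof of Theorem B

Put $\kappa=K-1$. Since $q<1$ and $n\ge2$, we have $\kappa<2/5$. Automorphisms of $\mathbb B$ are isometries, and composing with them preserves $K$-quasiconformality. By (E1), a bound for $dE(f)_0$ for all balanced $f$ therefore gives the same bound for $dE(f)$ at every point, for all $f$. So assume $f$ is balanced. Integrals and $L^2$ norms are taken with respect to $\sigma$.

**Step 1: the spectral gap.** Let
$$\mathcal E(u)=\frac1{2(n-1)}\int|\nabla_Hu|^2,$$
summed over real components when $u$ is vector valued. The horizontal energy is the round energy minus the energy in the direction $i\xi$. So it is diagonal in the decomposition into spherical harmonics of bidegree $(j,k)$, with eigenvalues
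$$(j+k)(j+k+2n-2)-(j-k)^2=4jk+2(n-1)(j+k).$$
Thus $\mathcal E(u)=\|u\|_2^2$ for linear $u$, and $\mathcal E(u)\ge2\|u\|_2^2$ for $u$ orthogonal to all affine functions.

The map $f$ has mean zero, and its orthogonal projection onto the linear maps is $L\xi$. Write $f=L\xi+r$. Since $|f|=1$,
$$\mathcal E(f)=1-\|r\|_2^2+\mathcal E(r)\ge1+\tfrac12\mathcal E(r).$$
By (Q2),
$$\mathcal E(f)\le\frac{K+K^{-1}}2\int\nu=\Big(1+\frac{\kappa^2}{2K}\Big)\int\nu .$$
Hölder's inequality gives $\int\nu\le1$ and $\int\nu^2\le1$. It follows that
$$2\|r\|_2^2\le\mathcal E(r)\le\frac{\kappa^2}K,\qquad 1-\frac{\kappa^2}2\le\int\nu\le1.\tag{5.1}$$
Hence $\int(\nu-1)^2\le2-2\int\nu\le\kappa^2$, and so $\int|\nu-1|\le\kappa$. Combining this with (5.1),
$$\int(\nu-1)_+\le\frac\kappa2,\qquad\int(\nu-1)_-\le\frac\kappa2+\frac{\kappa^2}4.\tag{5.2}$$

**Step 2: one direction at a time.** Fix a unit vector $u\in\mathbb C^n$ and put
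$$p(u)=2n\int(f\cdot u)^2,\qquad w=\frac n{n-1}\int\nu\,\big(1-|\langle f,u\rangle|^2\big).$$
The number $w$ is the same for $u$ and $iu$. The projection of $u$ to $H_{f(\xi)}$ has squared length $1-|\langle f(\xi),u\rangle|^2$. So (Q2) gives
$$w/K\le2n\,\mathcal E(f\cdot u)\le Kw.$$
By orthogonality,
$$2n\,\mathcal E(f\cdot u)=|L^Tu|^2+2n\,\mathcal E(r\cdot u),\qquad p(u)=|L^Tu|^2+2n\|r\cdot u\|_2^2 .$$
Therefore
$$\frac wK-2n\,\mathcal E(r\cdot u)\le|L^Tu|^2\le p(u)\le Kw.\tag{5.3}$$
The same holds for $iu$, and $\mathcal E(r\cdot u)+\mathcal E(r\cdot iu)\le\kappa^2/K$ by (5.1).

Since $\langle f,u\rangle=f\cdot u+i\,(f\cdot iu)$, we have
$$\frac{n-1}n\,w+\frac{p(u)+p(iu)}{2n}=1+\int(\nu-1)\big(1-|\langle f,u\rangle|^2\big).$$
Inserting (5.2) and (5.3) gives
$$\Big(1+\frac\kappa n\Big)w\ge1-\frac\kappa2-\frac{\kappa^2}4,\qquad\Big(1-\frac\kappa{nK}\Big)w\le1+\frac\kappa2+\frac{\kappa^2}K .$$
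Now use $n\ge2$ and $1-\frac\kappa{2K}=(1+\frac\kappa2)/K$. We obtain
$$1-\kappa\le w\le K+\kappa^2\le(1-\kappa)^{-1}.\tag{5.4}$$
By (5.1), (5.3) and (5.4),
$$\frac{1-q}K\le|L^Tu|^2\le\frac K{1-\kappa}.\tag{5.5}$$

**Step 3: the differential.** The real-linear operator $\mathcal A$ is symmetric, and
$$\mathcal Au\cdot u=1-\operatorname{Re}\int\langle f,u\rangle^2=1-\frac{p(u)-p(iu)}{2n}.$$
By (5.3), (5.4) and $\kappa<2/5$,
$$|\mathcal Au\cdot u-1|\le\frac{(K-K^{-1})w}{4}+\frac{\kappa^2}K\le\kappa\Big[\frac{2+\kappa}4\Big(1+\frac{\kappa^2}K\Big)+\frac\kappa K\Big]\le\kappa\Big[\frac35\cdot\frac{39}{35}+\frac27\Big]\le\kappa .$$
So the eigenvalues of $\mathcal A$ lie in $[1-\kappa,K]$. By (5.5), the singular values of $dE(f)_0=\mathcal A^{-1}L$ lie between
$$K^{-3/2}(1-q)^{1/2}\quad\text{and}\quad K^{1/2}(1-\kappa)^{-3/2}.$$
Since $K\le(1-\kappa)^{-1}\le(1-q)^{-1}$, they lie in $[(1-q)^2,(1-q)^{-2}]$.

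For any $K$-quasiconformal $f$, these bounds now hold at every point, in the Bergman metric. The map $E(f)$ is proper by (E1), so it is a covering of $\mathbb B$ and hence a diffeomorphism. Integrating the bounds along curves gives the bi-Lipschitz estimate.

**Step 4: the lower bound.** Let $G$ be a real symplectic linear map of $\mathbb C^{n-1}$ with singular values $K^{\pm1/2}$, and put $f(z,t)=(Gz,t)$. This is a $K$-quasiconformal group automorphism of $N$. It commutes with $(z,t)\mapsto(-z,t)$, which is the boundary map of the automorphism $(z,t,s)\mapsto(-z,t,s)$ of the ball.

By (E1), $E(f)(0,0,1)=(0,t_0,s_0)$ for some $t_0,s_0$. Naturality under translations then gives $E(f)(z,0,1)=(Gz,t_0,s_0)$. By unitary symmetry, at points with $z=0$ the Bergman metric in the $z$-directions is a multiple of the Euclidean metric. So the ratio of the extreme singular values of $dE(f)$ at $(0,0,1)$ is at least $K$. A bi-Lipschitz constant $M$ must therefore satisfy $M^2\ge K$. ∎

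## 6. Proof of Theorem C

In this section $\kappa=K-1$ is small in terms of $n$, and constants $C$ depend only on $n$.

**Lemma 6.1.** If $f$ is balanced, there is a unitary or antiunitary map $U$ such that the $4$-jets of $E(f)$ and $U$ at $0$ differ by at most $C\kappa$.

*Proof.* By (5.5), there is a real orthogonal map $O$ with $\|L-O\|\le C\kappa$. By (5.1),
$$\|f-O\|_2+\|D_Hf-O|_H\|_2\le C\kappa .$$
The image of $D_Hf$ is orthogonal to $if$. Hence the skew-symmetric matrix $J=O^TiO$ satisfies $\|\pi_\xi J\xi\|_2\le C\kappa$, where $\pi_\xi$ is the orthogonal projection onto $H_\xi$.

On skew-symmetric matrices, the linear map $J\mapsto(\xi\mapsto\pi_\xi J\xi)$ has kernel $\mathbb Ri$. Indeed, if $J$ is in the kernel, then $J\xi\in\mathbb Ri\xi$ for every $\xi$. So every vector is an eigenvector of $i^{-1}J$, and $i^{-1}J$ is a real scalar.

Our $J$ is therefore within $C\kappa$ of $\mathbb Ri$. Being orthogonal, it is within $C\kappa$ of $i$ or $-i$. So $O$ is within $C\kappa$ of its complex-linear part or of its antilinear part. The polar factor $U$ of that part is unitary or antiunitary, and $\|f-U\|_2\le C\kappa$.

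Apart from terms independent of $f$, the derivatives of $\Psi_f$ at $(0,0)$ are integrals of polynomials in the real coordinates of $\xi$ and $f(\xi)$. Up to order four, they therefore differ from those of $\Psi_U$ by at most $C\kappa$. Now differentiate $\Psi_f(z,E(f)(z))=0$ four times, using $\|\mathcal A^{-1}\|\le2$ and $E(U)=U$. ∎

Let $f$ be any $K$-quasiconformal map and put $F=E(f)$. By Lemma 6.1 and (E1), each $dF_z$ is within $C\kappa$ of a complex-linear or antilinear isometry of tangent spaces. The two cases exclude each other, so by continuity the same one holds at every point. Suppose first that it is the complex-linear case. Then $\Delta_F=\det(\partial F_j/\partial z_k)$ has no zeros.

Let
$$\beta=\operatorname{Im}\partial\big(-\log(1-|z|^2)\big),$$
and rescale $\omega$ by a constant so that $\omega=d\beta$. Define the real-analytic one-form
$$\alpha_F=F^*\beta-\beta+\frac1{n+1}\operatorname{Im}\frac{d\Delta_F}{\Delta_F}.$$
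Its last term is closed, so $d\alpha_F=F^*\omega-\omega$.

For $A\in\operatorname{Aut}(\mathbb B)$ we have
$$|\Delta_A(z)|^2=\Big(\frac{1-|A(z)|^2}{1-|z|^2}\Big)^{n+1}.$$
Applying $\operatorname{Im}\partial\log$ gives $\alpha_A=0$. The chain rule $\Delta_{AFB}=(\Delta_A\circ FB)(\Delta_F\circ B)\Delta_B$ then gives
$$\alpha_{AFB}=B^*\alpha_F\qquad(A,B\in\operatorname{Aut}(\mathbb B)).\tag{6.1}$$

The $2$-jet of $\alpha_F$ at $0$ is a smooth function of the $4$-jet of $F$, and it vanishes when $F$ is unitary. By (6.1) and Lemma 6.1, the estimate
$$|\alpha_F|+|\nabla\alpha_F|+|\nabla^2\alpha_F|\le C\kappa$$
therefore holds on all of $\mathbb B$, in the Bergman metric.

For small $\kappa$, the forms $\omega_t=\omega+t\,d\alpha_F$, $0\le t\le1$, are uniformly nondegenerate. Define vector fields $V_t$ by $\iota_{V_t}\omega_t=-\alpha_F$. They are real-analytic in $(t,z)$ and satisfy $|V_t|+|\nabla V_t|\le C\kappa$. Since the Bergman metric is complete, their flow $\psi_t$ exists for $0\le t\le1$. It consists of analytic $e^{C\kappa}$-bi-Lipschitz diffeomorphisms with displacement at most $C\kappa$. Moreover,
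$$\frac d{dt}\psi_t^*\omega_t=\psi_t^*\big(d\iota_{V_t}\omega_t+d\alpha_F\big)=0 .$$

Put $E_\omega(f)=F\psi_1$. Then $E_\omega(f)^*\omega=\psi_1^*\omega_1=\omega$. The metric estimates follow from Theorem B. The boundary map is $f$ because $E_\omega(f)$ is at bounded distance from $F$. By (6.1), replacing $f$ by $AfB$ replaces $\psi_t$ by $B^{-1}\psi_tB$, which proves naturality.

In the antilinear case, put $E_\omega(f)=c\,E_\omega(cf)$. Conjugation $c$ is an isometry, reverses $\omega$ and normalizes $\operatorname{Aut}(\mathbb B)$. So all the assertions hold, with $E_\omega(f)^*\omega=-\omega$. ∎

## References

[BFP] Z. Balogh, K. Fässler, I. Platis, *Modulus method and radial stretch map in the Heisenberg group*, Ann. Acad. Sci. Fenn. Math. 38 (2013).

[Bi] R. H. Bing, *Locally tame sets are tame*, Ann. of Math. 59 (1954).

[Ce] J. Cerf, *Sur les difféomorphismes de la sphère de dimension trois* ($\Gamma_4=0$), Lecture Notes in Math. 53, 1968.

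[EK] R. Edwards, R. Kirby, *Deformations of spaces of imbeddings*, Ann. of Math. 93 (1971).

[HK] J. Heinonen, P. Koskela, *Definitions of quasiconformality*, Invent. Math. 120 (1995).

[Hi] M. Hirsch, *Differential Topology*, Springer, 1976.

[Is] D. Isangulova, *Local stability of mappings with bounded distortion on Heisenberg groups*, Sibirsk. Mat. Zh. 48 (2007).

[KGJ] D. Kalaj, A. Gjokaj, V. Jaćimović, *Bergman barycentric extensions of boundary homeomorphisms of the complex ball*, arXiv:2609.28014.

[KM] M. Kervaire, J. Milnor, *Groups of homotopy spheres I*, Ann. of Math. 77 (1963).

[KS] R. Kirby, L. Siebenmann, *Foundational Essays on Topological Manifolds, Smoothings, and Triangulations*, Ann. of Math. Studies 88, 1977.

[KR1] A. Korányi, H. M. Reimann, *Foundations for the theory of quasiconformal mappings on the Heisenberg group*, Adv. Math. 111 (1995).

[KR2] A. Korányi, H. M. Reimann, *Equivariant extension of quasiconformal deformations into the complex unit ball*, Indiana Univ. Math. J. 47 (1998).

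[LZ] S. Luckhaus, K. Zemas, *Rigidity estimates for isometric and conformal maps from $\mathbb S^{n-1}$ to $\mathbb R^n$*, Invent. Math. 230 (2022).

[Lu] A. Lukyanenko, *Bi-Lipschitz extension from boundaries of certain hyperbolic spaces*, arXiv:1112.2684.

[Mo] E. Moise, *Affine structures in 3-manifolds V*, Ann. of Math. 56 (1952).

[Mu] J. Munkres, *Obstructions to the smoothing of piecewise-differentiable homeomorphisms*, Ann. of Math. 72 (1960).

[Pa] P. Pansu, *Métriques de Carnot–Carathéodory et quasiisométries des espaces symétriques de rang un*, Ann. of Math. 129 (1989).

[Tu] P. Tukia, *Quasiconformal extension of quasisymmetric mappings compatible with a Möbius group*, Acta Math. 154 (1985).

[TV] P. Tukia, J. Väisälä, *Quasiconformal extension from dimension $n$ to $n+1$*, Ann. of Math. 115 (1982).

[Xi] X. Xie, *Quasiisometries between negatively curved Hadamard manifolds*, J. London Math. Soc. 79 (2009); arXiv:0711.1681.
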